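# Kenyon's matrix–forest theorem by deletion and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon proved that the Q-determinant of the Laplacian of an $\mathrm{SL}_2(\mathbb C)$ connection on a finite graph is a sum over cycle-rooted spanning forests, in which a cycle with monodromy $w$ has weight $2-\operatorname{tr}w$. We prove this by deleting and contracting one edge. The proof uses only linearity in the rows and one observation about inserting a letter into a permutation. The same induction computes the ordinary determinant of the Laplacian. Dyson's identity between Q-determinants and Pfaffians, which the earlier proofs quote for that purpose, becomes a corollary.

## 1. The theorem

Let $G=(V,E)$ be a finite graph. Loops and parallel edges are allowed, and $G$ need not be connected. Each edge $e$, with a reference direction from $u$ to $v$, carries a weight $c_e\in\mathbb C$ and a matrix $\phi_e\in\mathrm{GL}_N(\mathbb C)$. Traversed backwards, it carries $\phi_e^{-1}$. In the language of [Ke], $\phi_e$ is the parallel transport from the fibre at $v$ to the fibre at $u$.

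The **Laplacian** $\Delta_G$ is a $V\times V$ matrix whose entries are $N\times N$ matrices. It is the sum of the following contributions of the edges:

$$
c_eI \text{ at } (u,u),\qquad c_eI \text{ at } (v,v),\qquad -c_e\phi_e \text{ at } (u,v),\qquad -c_e\phi_e^{-1} \text{ at } (v,u). \tag{1}
$$

For a loop, all four contributions go to the same diagonal entry.

Put $\tau=\frac1N\operatorname{tr}$. The **Q-determinant** of any $V\times V$ matrix $M$ with $N\times N$ entries is

$$
\operatorname{Qdet}M=\sum_{\sigma\in\mathfrak S_V}\operatorname{sgn}\sigma\prod_{\text{cycles }(i_1\dots i_k)\text{ of }\sigma}\tau(M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ki_1}). \tag{2}
$$

For $N=1$ this is the determinant, and for $N=2$ it is the definition in [Ke, §9.1]. It does not depend on an ordering of $V$. It is $\mathbb C$-linear in each row, since every term contains exactly one entry from each row.

A **cycle-rooted spanning forest** (CRSF) is a set $F\subseteq E$ such that every component of $(V,F)$ has as many edges as vertices, and hence exactly one cycle. A loop or a pair of parallel edges counts as a cycle. The **monodromy** $w_\gamma$ of a cycle $\gamma$ is the ordered product of the matrices along it, defined up to conjugation and inversion. Set

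$$
Z(G)=\sum_{\text{CRSFs }F}\ \prod_{e\in F}c_e\prod_{\text{cycles }\gamma\text{ of }F}\tau\bigl(2I-w_\gamma-w_\gamma^{-1}\bigr).
$$

**Theorem 1.** $\operatorname{Qdet}\Delta_G=Z(G)$. In particular, for an $\mathrm{SL}_2(\mathbb C)$ connection,

$$
\operatorname{Qdet}\Delta_G=\sum_{\text{CRSFs }F}\ \prod_{e\in F}c_e\prod_{\text{cycles }\gamma\text{ of }F}(2-\operatorname{tr}w_\gamma).
$$

The second formula follows from the first because $w+w^{-1}=(\operatorname{tr}w)I$ in $\mathrm{SL}_2(\mathbb C)$. With all $c_e=1$, it is Kenyon's main theorem [Ke, Theorem 9]. The case $N=1$ is Forman's theorem [Fo], restated as [Ke, Theorem 1].

## 2. Earlier proofs and what is new

Kenyon [Ke] factors $\Delta=d^*d$, applies a noncommutative Cauchy–Binet formula whose proof he sketches, and evaluates the resulting minors. Kyrchei, Treister and Pelykh [KTP] treat the case of unit quaternions using the theory of noncommutative row and column determinants.

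The simplest earlier proof I know is that of Kassel and Lévy [KL1, Theorem 3.1 and Corollary 3.2], which builds on Zeilberger [Ze]. Their result contains Theorem 1. Their argument has four stages:

1. Expand (2), together with all diagonal entries, into a signed sum over oriented forests whose cycles are coloured red or black, and check that each occurs once.
2. Sum over the colourings.
3. Group the oriented forests into classes and sum over the orientations of their cycles.
4. Treat separately the cycles that run along an edge and back, which have only one orientation and contribute zero.

To turn the result of [Ke] or [KL1] into the formula $\det\Delta_G=Z(G)^2$ for the ordinary determinant in the $\mathrm{SL}_2$ case, one needs a further theorem: Dyson's identity [Dy; Me, §5.1]. This is also the route described in the recent paper [KL2].

**What is new is the proof**, which rests on the recursion

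$$
\operatorname{Qdet}\Delta_G=\operatorname{Qdet}\Delta_{G-e}+c_e\operatorname{Qdet}\Delta_{G/e}.
$$

It is simpler in three respects.

- **No auxiliary configurations.** There are no coloured or oriented forests, no resummations and no exceptional cycles. The four stages above are replaced by one computation on two rows of a matrix.
- **No cycle weight to compute.** The expression $2I-w-w^{-1}$ is already the Laplacian of a single loop.
- **No appeal to Dyson's identity.** The same induction gives the ordinary determinant directly (Theorem 2) and then proves Dyson's identity (Corollary 3).

The proof in [KL1] is also short, so for Theorem 1 alone the saving is mainly in constructions and cases. For the ordinary determinant, a whole theorem is removed from the prerequisites. Section 5 recovers the boundary and directed versions in [KL1] as well.

Deletion and contraction is a classical way to prove Kirchhoff's theorem [BSST; GR, §13.2]. Contracting an edge after making its label trivial is standard for gain graphs [Za]. Masbaum and Vaintrob [MV] used a contraction induction for a different Pfaffian identity.

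The apparent obstacle here is that (2) is not alternating, so general row and column operations are unavailable. The lemma below shows that the one operation we need is still valid. To my knowledge, Kenyon's theorem has not been proved this way before.

## 3. Proof of Theorem 1

Write $\delta_x$ for the row with $I$ in position $x$ and $0$ elsewhere.

**Lemma.** Suppose that row $v$ of $M$ is $\delta_v-\delta_u$, where $u\ne v$. Then $\operatorname{Qdet}M$ is unchanged if we add column $v$ to column $u$ and then delete row and column $v$.

*Proof.* Only permutations with $\sigma(v)\in\{v,u\}$ contribute to (2). Each arises exactly once from a permutation $\pi$ of $V\setminus\{v\}$, either by adding $v$ as a fixed point or by inserting $v$ just before $u$ in its cycle. Let $x=\pi^{-1}(u)$, possibly equal to $u$. The first choice leaves the term of $\pi$ unchanged. The second flips its sign and replaces the factor $M_{xu}$ by $M_{xv}M_{vu}=-M_{xv}$. Together they give the term of $\pi$ with $M_{xu}+M_{xv}$ in place of $M_{xu}$. ∎

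*Proof of Theorem 1.* We use induction on the number of edges.

**Only loops.** If every edge is a loop, then $\Delta_G$ is diagonal and a CRSF is a choice of one loop at each vertex. Both sides equal

$$
\prod_{v\in V}\ \sum_{\text{loops }e\text{ at }v}c_e\,\tau(2I-\phi_e-\phi_e^{-1}).
$$

**Choosing an edge.** Otherwise take an edge $e$ from $u$ to $v\ne u$, and write $c=c_e$. Change basis at $v$: put $g_v=\phi_e$ and $g_x=I$ for $x\neq v$, and replace the matrix $\phi$ on each edge from $x$ to $y$ by $g_x\phi g_y^{-1}$. This only conjugates the cyclic products on both sides of the theorem. So we may assume $\phi_e=I$.

Let $G-e$ be $G$ without $e$. Let $G/e$ be $G-e$ with $u$ and $v$ identified, all edges keeping their weights and matrices.

**Forests.** The CRSFs avoiding $e$ are those of $G-e$. In an edge set containing $e$, contraction removes one vertex and one edge from one component. So the CRSFs containing $e$ correspond to those of $G/e$, with the same monodromies since $\phi_e=I$. Thus

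$$
Z(G)=Z(G-e)+c\,Z(G/e). \tag{3}
$$

**Determinants.** Let $r_u,r_v$ be rows $u,v$ of $\Delta_{G-e}$, and put $s=\delta_u-\delta_v$. By (1), we get $\Delta_G$ by replacing these rows with $r_u+cs$ and $r_v-cs$. We get $\Delta_{G/e}$ from $\Delta_{G-e}$ by merging columns $u,v$ into their sum, and likewise rows $u,v$.

Let $D(a,b)$ be the Q-determinant of $\Delta_{G-e}$ with rows $u,v$ replaced by $a,b$. Let $\bar D(a)$ be the Q-determinant of $\Delta_{G/e}$ with the merged row replaced by $a$, whose entries at $u$ and $v$ are added together. Then $D$ is bilinear, $\bar D$ is linear, and $\bar D(s)=0$. The lemma, applied to row $v$ or to row $u$, gives

$$
D(a,-s)=\bar D(a)=D(s,a).
$$

Therefore

$$
\begin{aligned}
\operatorname{Qdet}\Delta_G&=D(r_u+cs,\ r_v-cs)\\
&=D(r_u,r_v)+c\,\bar D(r_u+r_v)+c^2\,\bar D(s)\\
&=\operatorname{Qdet}\Delta_{G-e}+c\operatorname{Qdet}\Delta_{G/e}.
\end{aligned}
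$$

By induction and (3), this equals $Z(G)$. ∎

This completes the proof of Kenyon's theorem. The remaining sections give consequences of the method.

## 4. The ordinary determinant

Now take $N=2$ and all $\phi_e\in\mathrm{SL}_2(\mathbb C)$. View $\Delta_G$ as a complex $2n\times2n$ matrix, where $n=|V|$. Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and let $\mathbf J$ be the block diagonal matrix with $n$ blocks equal to $J$.

We use three textbook facts about the Pfaffian of an antisymmetric matrix $A$ of even size.

- **(P1)** $(\operatorname{Pf}A)^2=\det A$.
- **(P2)** $\operatorname{Pf}(B^{\mathsf T}AB)=\det B\cdot\operatorname{Pf}A$.
- **(P3)** Adding $cJ$ to the last diagonal $2\times2$ block of $A$ adds $c\operatorname{Pf}A'$ to $\operatorname{Pf}A$, where $A'$ is $A$ without its last two rows and columns.

Fact (P3) is expansion along the last row. It implies that the block diagonal matrix with blocks $\lambda_iJ$ has Pfaffian $\prod_i\lambda_i$.

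**Theorem 2.** The matrix $\mathbf J\Delta_G$ is antisymmetric and $\operatorname{Pf}(\mathbf J\Delta_G)=Z(G)$. Hence $\det\Delta_G=Z(G)^2$.

*Proof.* The alternating form $\langle a,b\rangle=a^{\mathsf T}Jb$ on $\mathbb C^2$ is invariant under $\mathrm{SL}_2(\mathbb C)$. So for $f,f'\colon V\to\mathbb C^2$, definition (1) gives

$$
\Omega_G(f,f'):=f^{\mathsf T}\mathbf J\Delta_Gf'=\sum_{e\text{ from }x\text{ to }y}c_e\,\bigl\langle f(x)-\phi_ef(y),\ f'(x)-\phi_ef'(y)\bigr\rangle, \tag{4}
$$

where each edge is counted once. In particular, $\mathbf J\Delta_G$ is antisymmetric.

We repeat the induction. If all edges are loops, $\mathbf J\Delta_G$ is block diagonal with blocks $\sum_{e\text{ at }v}c_e(2-\operatorname{tr}\phi_e)J$, and its Pfaffian is $Z(G)$.

Otherwise take $e$ from $u$ to $v\ne u$. The change of basis in Section 3, and any reordering of the vertices, act on (4) by substitutions of determinant $1$. By (P2), we may assume that $\phi_e=I$ and that $v$ is the last vertex.

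Use $z=f(v)-f(u)$ as a coordinate in place of $f(v)$. This substitution also has determinant $1$. By (4),

$$
\Omega_G=\Omega_{G-e}+c_e\langle z,z'\rangle,
$$

and the restriction of $\Omega_{G-e}$ to the subspace $z=0$ is $\Omega_{G/e}$. So (P3) gives

$$
\operatorname{Pf}(\mathbf J\Delta_G)=\operatorname{Pf}(\mathbf J\Delta_{G-e})+c_e\operatorname{Pf}(\mathbf J\Delta_{G/e}).
$$

By induction and (3), this equals $Z(G)$. The last assertion follows from (P1) and $\det\mathbf J=1$. ∎

A matrix $M$ with $2\times2$ entries is **self-dual** if $M_{vu}$ is the adjugate of $M_{uv}$ for all $u,v$. Its diagonal entries are then scalar matrices.

**Corollary 3 (Dyson [Dy]).** If $M$ is self-dual, then $\operatorname{Qdet}M=\operatorname{Pf}(\mathbf JM)$.

*Proof.* By Theorems 1 and 2, it suffices to show that $M$ is the Laplacian of a weighted graph with an $\mathrm{SL}_2(\mathbb C)$ connection.

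The group $\mathrm{SL}_2(\mathbb C)$ spans the $2\times2$ matrices, since it contains $I$, $I+E_{12}$, $I+E_{21}$ and $\operatorname{diag}(2,\frac12)$. For each pair $u<v$, write $-M_{uv}=\sum_ic_i\phi_i$ with $\phi_i\in\mathrm{SL}_2(\mathbb C)$. Draw one edge from $u$ to $v$ for each term, with weight $c_i$ and matrix $\phi_i$. The adjugate is linear and equals the inverse on $\mathrm{SL}_2(\mathbb C)$, so the resulting Laplacian agrees with $M$ off the diagonal.

Both matrices have scalar diagonal entries. A loop with matrix $-I$ and weight $t/4$ adds $tI$ to one diagonal entry, so adding loops makes the diagonals agree too. ∎

## 5. Boundaries and directed graphs

**Dirichlet boundary.** Let $S\subseteq V$, and remove from $\Delta_G$ the rows and columns indexed by $S$. The result is itself the Laplacian of a graph on $V\setminus S$. To obtain that graph, replace each edge between $x\notin S$ and $S$ by a loop at $x$ with the same weight and with a matrix $\phi$ satisfying $\phi+\phi^{-1}=I$, and then delete $S$. One can take $\phi=e^{i\pi/3}I$, or $\phi=\operatorname{diag}(e^{i\pi/3},e^{-i\pi/3})$ in the $\mathrm{SL}_2$ case.

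Each new loop has cycle weight $1$. Restoring the original edges turns the CRSFs of the new graph into the edge sets of $G$ in which each component is either a tree with exactly one vertex in $S$, or unicyclic and disjoint from $S$. Theorems 1 and 2 therefore hold for the submatrix, with the sum taken over these edge sets. This includes [Ke, Theorem 7].

**Directed graphs.** Give each arc $e\colon v\to u$ of a finite directed graph a weight $a_e$ and an arbitrary $N\times N$ matrix $h_e$. Let row $v$ of $\Delta_G$ be $\sum_{e\colon v\to u}a_e(\delta_v-h_e\delta_u)$. The formula of [KL1, Theorem 3.1] is

$$
\operatorname{Qdet}\Delta_G=\sum_F\ \prod_{e\in F}a_e\prod_{\text{cycles }\gamma\text{ of }F}\bigl(1-\tau(h_\gamma)\bigr). \tag{5}
$$

Here $F$ chooses one outgoing arc at each vertex, and $h_\gamma$ is the ordered product along $\gamma$. An arc into the boundary is represented by a loop with $h_e=0$.

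The same induction proves (5). If all arcs are loops, the formula is immediate. Otherwise take $e\colon v\to u$ with $u\ne v$. Form $G'$ by deleting all arcs out of $v$, replacing each remaining arc $e'\colon x\to v$ by an arc $x\to u$ with the same weight and matrix $h_{e'}h_e$, and deleting $v$.

The proof of the lemma applies to the row $\delta_v-h_e\delta_u$, with $M_{xv}h_e$ in place of $M_{xv}$. Linearity in row $v$ then gives

$$
\operatorname{Qdet}\Delta_G=\operatorname{Qdet}\Delta_{G-e}+a_e\operatorname{Qdet}\Delta_{G'}.
$$

The right side of (5) obeys the same recursion, because the choices $F$ containing $e$ correspond to the choices in $G'$, with the same cycle traces. This proves (5).

The argument uses only that $\tau$ is linear over the weights, that $\tau(AB)=\tau(BA)$, and that $\tau(I)=1$. It therefore applies over any ring with such a trace.

## References

[BSST] R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, The dissection of rectangles into squares, *Duke Math. J.* 7 (1940), 312–340.

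[Dy] F. J. Dyson, Correlations between eigenvalues of a random matrix, *Comm. Math. Phys.* 19 (1970), 235–250.

[Fo] R. Forman, Determinants of Laplacians on graphs, *Topology* 32 (1993), 35–46.

[GR] C. Godsil and G. Royle, *Algebraic Graph Theory*, Springer, 2001.

[Ke] R. Kenyon, Spanning forests and the vector bundle Laplacian, *Ann. Probab.* 39 (2011), 1983–2017. arXiv:1001.4028.

[KL1] A. Kassel and T. Lévy, A colourful path to matrix-tree theorems, *Algebraic Combinatorics* 3 (2020), 471–482. arXiv:1903.02491.

[KL2] A. Kassel and T. Lévy, Trace identities for quiver representations, arXiv:2603.22156 (2026).

[KTP] I. Kyrchei, E. Treister and V. Pelykh, The determinant of the Laplacian matrix of a quaternion unit gain graph, arXiv:2312.10012 (2023).

[Me] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.

[MV] G. Masbaum and A. Vaintrob, A new matrix-tree theorem, *Int. Math. Res. Not.* (2002), 1397–1426. arXiv:math/0109104.

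[Za] T. Zaslavsky, Biased graphs. I. Bias, balance, and gains, *J. Combin. Theory Ser. B* 47 (1989), 32–52.

[Ze] D. Zeilberger, A combinatorial approach to matrix algebra, *Discrete Math.* 56 (1985), 61–72.
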